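\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\WF}{WF}

\title{A Short Proof of Uniqueness for the Subsonic Rupture Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Hoop, Oksanen and Tittelfitz modeled a seismic rupture by a source for the wave equation that acts at finitely many times. They showed that boundary data determine its times and supports, and also its profile if one profile is carried along a subsonic path. We give shorter proofs. The times and supports are read from the exterior wave at the end of the measurement. The profile is determined by comparing arrival times at a single boundary point, with no iteration.
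\end{abstract}

\section{Introduction}

Fix a smooth wave speed $c>0$ on $\R^n$, write $P=\p_t^2-c(x)^2\Delta$, and let $u$ solve
\begin{equation}\label{wave}
Pu=F \quad\text{in } \R\times\R^n, \qquad u(0,\cdot)=\p_t u(0,\cdot)=0.
\end{equation}
So that this problem is well posed, the metric $c^{-2}dx^2$ is understood to be complete, as it is when $c$ is bounded. The wave is recorded on the smooth boundary of a bounded open set $\Omega$, and the question is what
\[
\Lambda F=u|_{(0,T)\times\p\Omega}
\]
reveals about $F$. Some structure is needed, since $Pv$ is invisible for every test function $v$ on $(0,T)\times\Omega$. In the rupture model of de Hoop, Oksanen and Tittelfitz \cite{dHOT},
\begin{equation}\label{source}
F(t,x)=\sum_{j=1}^J\delta(t-t_j)f_j(x),\qquad 0<t_1<\dots<t_J,\quad f_j\in\E'(\Omega).
\end{equation}
Their main result has two parts. Under microlocal hypotheses, $\Lambda F$ determines the times $t_j$ and the supports $S_j=\supp f_j$. If the $f_j$ are translates of one profile along a known subsonic path, then $\Lambda F$ determines the profile. We reprove both parts, including all three versions of the second.

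For the first part, \cite{dHOT} treats the boundary trace as a Fourier integral operator and shows that its canonical map is an injective local diffeomorphism. Neither fact is needed here. The data determine the wave outside $\Omega$, and by time $T$ all its singularities are there.

For the second part, \cite{dHOT} uses six lemmas to recover an outer shell of the profile, subtracts the waves that this shell generates, and repeats. We suppose instead that two profiles give the same data. In the support of their difference we pick a point farthest from the center, and we follow the radial geodesic through it to $\p\Omega$. By the triangle inequality, the first wave arrives there strictly before all the others, so nothing can cancel it.

\subsection{Previous literature}

The theorems and their hypotheses are due to \cite{dHOT}, which contains the only earlier proofs that we know. Well-separated sources of the form \eqref{source} were studied in \cite{dHT}. For moving profiles in homogeneous media, see \cite{HKLZ} and \cite{LHY}.

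Like \cite{dHOT}, we rely on propagation of singularities and on Tataru's unique continuation theorem \cite{T}. We need the latter only in its double cone form \cite[Theorem 4]{SU}, and not in the form \cite[Theorem 4.3]{dHOT} for Cauchy data on a variable time window. Combining unique continuation with an exterior problem and reflection in time is an idea from thermoacoustic tomography \cite{FPR,SU}. Lemma \ref{first} below is a pointwise form of the observation in \cite[Lemmas 4.5 and 4.6]{dHOT} that the first source is heard alone for a short while.

Smoothing in time and the exterior problem both appear in \cite{dHOT}. Qiu, Xu and Zhao \cite{QXZ} combine them as in our Lemma \ref{exterior}, and then apply interior unique continuation, to determine moving point sources. The smoothness of the wave in $\overline\Omega$ after the exit time is used in \cite{SU}, and exterior solutions are used for microlocal reconstruction in \cite{EHK}. Touching a support with the smallest enclosing ball is a familiar device from support theorems. Our contribution is to arrange these tools so that the boundary microlocal analysis, the geometry of shells and the iteration all drop out.

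\section{Statement of the results}

We say that $\Lambda F$ \emph{determines} a quantity if that quantity is the same for any two sources that satisfy the hypotheses, share whatever is assumed known, and give the same data. This is the sense of recovery in \cite{dHOT}; compare Lemma 4.6 there.

Let $d$ be the distance of $(\R^n,c^{-2}dx^2)$, let $B_r(x)$ be its closed balls, and let $\Phi^t$ be the geodesic flow on the unit cosphere bundle $S^*\R^n$. Let $w_j$ solve
\[
Pw_j=0 \quad\text{in }\R\times\R^n,\qquad w_j(t_j,\cdot)=0,\quad \p_tw_j(t_j,\cdot)=f_j,
\]
and let $u_j$ equal $w_j$ for $t\ge t_j$ and zero for $t<t_j$. Then $u=\sum_j u_j$. Finite speed of propagation and uniqueness for the Cauchy problem give
\begin{equation}\label{basic}
\supp u_j\subset\{(t,x);\ t\ge t_j+d(x,S_j)\},\qquad
w_j(t,\cdot)=u_j(t,\cdot)-u_j(2t_j-t,\cdot).
\end{equation}

For the first theorem, each $S_j$ is a nonempty smooth oriented submanifold with boundary, of dimension $n$ or $n-1$, and $f_j$ is the volume measure of $S_j$ multiplied by a function in $C^\infty(S_j)$. Let $\Sigma_j$ be the boundary of $S_j$ if $\dim S_j=n$, and its manifold interior otherwise. Choose a continuous unit conormal $\nu$ on $\overline{\Sigma_j}$ and put
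\[
N_j^\pm=\{(x,\pm\nu(x));\ x\in\overline{\Sigma_j}\},\qquad W_j^\pm(t)=\Phi^{t-t_j}(N_j^\pm).
\]
A tilde denotes the reflection $(x,\xi)\mapsto(x,-\xi)$. The microlocal hypotheses are
\begin{gather}
\WF(f_j)\cap S^*\R^n=N_j^+\cup N_j^-, \tag{CN}\label{CN}\\
\WF(w_j)\cap\WF(w_k)=\emptyset\quad\text{for } j\ne k, \tag{ML1}\label{ML1}\\
W_j^\alpha(t)=\widetilde{W_k^\beta(t)}\quad\text{only if } j=k,\ t=t_j,\ \alpha\ne\beta. \tag{ML2}\label{ML2}
\end{gather}

\begin{theorem}[{\cite[Theorem 2.2]{dHOT}}]\label{thmML}
Assume that every unit speed geodesic starting in $\Omega$ lies outside $\overline\Omega$ at all times $t\ge T-t_J$. Assume also that the $\Sigma_j$ are connected and that \eqref{CN}, \eqref{ML1} and \eqref{ML2} hold. Then $\Lambda F$ determines $J$, the times $t_j$ and the supports $S_j$.
\end{theorem}

The assumption on geodesics follows from the non-trapping and convexity hypothesis of \cite{dHOT}. The transversality required there will not be used.

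In the other three theorems the $f_j\in\E'(\Omega)$ need no regularity. To each source is attached a point $x_j\in\Omega$, and these points move subsonically:
\begin{equation}\tag{SS}\label{SS}
\rho:=\max_{1\le j<J}\frac{d(x_j,x_{j+1})}{t_{j+1}-t_j}<1.
\end{equation}
If $J=1$, we set $\rho=0$, and conditions involving two source times are void. We write $R=\max_j\max_{x\in S_j}d(x_j,x)$.

The two translation models require $(\Omega,c^{-2}dx^2)$ to be \emph{simple}: simply connected, with strictly convex boundary and no conjugate points. Then any two points of $\Omega$ are joined by a unique geodesic in $\Omega$, and every geodesic reaches $\p\Omega$. As in the proof of \cite[Lemma 4.8]{dHOT}, we identify the distance of the simple manifold with $d$, so that geodesic segments in $\Omega$ minimize $d$. This excludes shortcuts through the exterior. It is automatic under the geometric hypothesis of \cite[Theorem 2.2]{dHOT}, since a geodesic that leaves $\Omega$ then never returns.

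Suppose that $0\in\Omega$, and let $\mathcal T_x:T_0\Omega\to T_x\Omega$ be parallel transport along the geodesic from $0$ to $x$. The Riemannian model is
\begin{equation}\tag{R1}\label{R1}
f_j=f\circ\mathcal T_{x_j}^{-1}\circ\exp_{x_j}^{-1},
\end{equation}
where $f\in\E'(T_0\Omega)$ is supported in the domain of each map $\exp_{x_j}\circ\mathcal T_{x_j}$.

\begin{theorem}[{\cite[Theorem 2.3]{dHOT}}]\label{thmR}
Let $\Omega$ be simple, let \eqref{SS} and \eqref{R1} hold, and let the $t_j$ and $x_j$ be known. If $T>t_1+\diam\Omega$, then $\Lambda F$ determines $F$.
\end{theorem}

With $c^-=\inf_\Omega c$ and $c^+=\sup_\Omega c$, the Euclidean model is
\begin{gather}
f_j(x)=f(x-x_j),\qquad f\in\E'(\Omega), \tag{E1}\label{E1}\\
(1-\rho)(t_2-t_1)>(1-c^-/c^+)R. \tag{E2}\label{E2}
\end{gather}
The proof of \cite[Theorem 2.4]{dHOT} takes the Euclidean ball of radius $r$ about $x_j$ to lie in $B_{r/c^-}(x_j)$. We too regard this comparison as part of the model, in the form
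\begin{equation}\label{compare}
d(x_j,x)\le |x-x_j|/c^-,\qquad x\in S_j.
\end{equation}
It is automatic if $c\ge c^-$ on the Euclidean convex hull of $\Omega$. It is also automatic if $B_R(x_j)\subset\Omega$, since a straight segment from $x_j$ that leaves $\Omega$ then has Euclidean length at least $c^-R$.

\begin{theorem}[{\cite[Theorem 2.4]{dHOT}}]\label{thmE}
Theorem \ref{thmR} remains true when \eqref{R1} is replaced by the Euclidean model \eqref{E1}, \eqref{E2}, \eqref{compare}.
\end{theorem}

Neither simplicity nor any relation between the $f_j$ is needed if
\begin{equation}\tag{TS}\label{TS}
(1-\rho)(t_j-t_{j-1})>2R,\qquad j=2,\dots,J.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.5]{dHOT}}]\label{thmTS}
Let \eqref{SS} and \eqref{TS} hold, and let the $t_j$ and $S_j$ be known. If $T>t_J+\diam\Omega$, then $\Lambda F$ determines $F$.
\end{theorem}

Theorem \ref{thmML} is proved in Section \ref{secML}, and the other three in Section \ref{secprofile}.

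\section{Identification of the times and supports}\label{secML}

Write $\Omega_e=\R^n\setminus\overline\Omega$. Near $\R\times\p\Omega$ we have $Pu=0$, and this hypersurface is non-characteristic. Hence the trace of $u$ on it is defined \cite[Corollary 8.2.7]{H1} and commutes with convolution in $t$.

Such convolutions turn waves into smooth functions. Indeed, let $Pv=0$ on $\R\times U$ with $U$ open, let $\psi\in C_0^\infty(\R)$, and put $v_k=\psi^{(k)}*v$. On any relatively compact open subset of $\R\times U$, all the $v_k$ lie in one space $H^s_{\rm loc}$. The elliptic equations $(\p_t^2+c^2\Delta)v_k=2v_{k+2}$ improve $s$ to $s+2$ for all $k$ at once. By induction, $\psi*v$ is smooth.

\begin{lemma}\label{exterior}
If $F$ is any source of the form \eqref{source} and $\Lambda F=0$, then $u=0$ on $(-\infty,T)\times\Omega_e$.
\end{lemma}

\begin{proof}
Let $v=\psi*u$ with $\psi\in C_0^\infty(-\eps,\eps)$. This is a smooth solution of $Pv=0$ near $\R\times\overline{\Omega_e}$, with compact spatial support on bounded time intervals. It vanishes for $t<-\eps$, and also on $(-\infty,T-\eps)\times\p\Omega$. Integration by parts shows that
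\[
\int_{\Omega_e}\big(c^{-2}|\p_tv|^2+|\nabla v|^2\big)\,dx
\]
is constant, hence zero, for $t<T-\eps$. Thus $v=0$ on $(-\infty,T-\eps)\times\Omega_e$. Now let $\eps\to0$ and $\psi\to\delta$.
\end{proof}

We use propagation of singularities in its standard form \cite[Chapter XXIII]{H3}. The wavefront set of a solution of $Pw=0$ is a union of null bicharacteristics. For $w_j$, these are exactly the ones through the points $(t_j,x,\tau,\xi)$ with $(x,\xi)\in\WF(f_j)$ and $\tau=\pm c(x)|\xi|$. Under \eqref{CN} this says that
\begin{equation}\label{flow}
\WF(w_j)=\{(t,x,-\lambda,\lambda\xi);\ t\in\R,\ \lambda\ne0,\ (x,\xi)\in W_j^+(t)\cup W_j^-(t)\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmML}]
Let $F$ and $F'$ satisfy the hypotheses and have the same data. We mark the objects belonging to $F'$ with a prime, and set $w=\sum_jw_j$ and $w'=\sum_kw_k'$.

By \eqref{flow} and the assumption on geodesics, $w$ and $w'$ are smooth near $\{T\}\times\overline\Omega$. That assumption also forces all source times to be less than $T$, so $w-w'=u-u'$ for $t$ near $T$. By Lemma \ref{exterior}, this difference vanishes in $\Omega_e$ for $t$ slightly less than $T$. Hence $w-w'$ is smooth on a slab $(T-\eps,T)\times\R^n$. Every null bicharacteristic crosses the slab, so
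\begin{equation}\label{smooth}
w-w'\in C^\infty(\R\times\R^n).
\end{equation}

In particular $\WF(w)=\WF(w')$. By \eqref{ML1} and \eqref{flow}, the slice $\{t=0,\ \tau=-1\}$ of $\WF(w)$ is the disjoint union of the compact connected sets $W_j^\pm(0)$. These are therefore its components, and the same holds for $F'$. So for each $j$ there are indices $k,l$ and signs $\alpha,\beta$ such that
\[
W_j^+(t)=W_k'^{\,\alpha}(t),\qquad W_j^-(t)=W_l'^{\,\beta}(t)
\]
for $t=0$, and hence for all $t$. At $t=t_j$ the left-hand sides are reflections of each other. Condition \eqref{ML2} for $F'$ gives $k=l$, $t_k'=t_j$ and $\alpha\ne\beta$. Exchanging $F$ and $F'$, we see that the two lists of times coincide. Thus $J=J'$ and $k=j$, and it follows that $\overline{\Sigma_j}=\overline{\Sigma_j'}$ and $\WF(w_j)=\WF(w_j')$.

It remains to pass from $\overline{\Sigma_j}$ to $S_j$. The waves $w_j-w_j'$ have disjoint wavefront sets, and their sum is smooth by \eqref{smooth}. So each of them is smooth, and so is $f_j-f_j'$. A nonzero measure on a hypersurface cannot differ from a bounded function by a smooth one, whence $\dim S_j=\dim S_j'$. If this dimension is $n-1$, both supports equal $\overline{\Sigma_j}$. If it is $n$, both are the closure of the bounded component of $\R^n\setminus\Sigma_j$, which is unique by the Jordan--Brouwer theorem.
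\end{proof}

\section{Determination of the source profile}\label{secprofile}

\subsection{Unique continuation and first arrivals}

\begin{theorem}[{Tataru \cite{T}; see \cite[Theorem 4]{SU}}]\label{tataru}
Let $w\in H^1_{\rm loc}(\R\times\R^n)$ solve $Pw=0$ and vanish near $[-b,b]\times\{y\}$, where $b>0$. Then $w=0$ on the set $\{(t,x);\ |t|+d(x,y)<b\}$.
\end{theorem}

In \cite{SU} the speed is normalized to be $1$ outside a compact set, which is immaterial by finite speed of propagation. The theorem extends to distributions $w$: apply it to the smooth solutions $\psi*w$, with $\psi$ supported close to $0$, and let $\psi\to\delta$.

Define the arrival time of the $j$th wave at $y$ by
\[
a_j(y)=t_j+d(y,\supp f_j),
\]
with $a_j=\infty$ if $f_j=0$. A wave that reaches the boundary before all the others is always detected.

\begin{lemma}\label{first}
Let $F$ be any source of the form \eqref{source}. Suppose that there are $y\in\p\Omega$ and $k$ such that $a_k(y)<T$ and $a_k(y)<a_j(y)$ for all $j\ne k$. Then $\Lambda F\ne0$.
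\end{lemma}

\begin{proof}
The inequalities are strict, so we may move $y$ slightly into $\Omega_e$ and choose $b<T$ with $a_k(y)<b<a_j(y)$ for all $j\ne k$.

Suppose that $\Lambda F=0$. Then $u$ vanishes near $(-\infty,b]\times\{y\}$ by Lemma \ref{exterior}. So does each $u_j$ with $j\ne k$, by \eqref{basic}, and therefore so does $u_k$. By the reflection formula in \eqref{basic}, $w_k$ vanishes near $[2t_k-b,b]\times\{y\}$. Theorem \ref{tataru}, centered at time $t_k$, shows that $f_k=\p_tw_k(t_k,\cdot)$ vanishes on $\{x;\ d(x,y)<b-t_k\}$. This means that $a_k(y)\ge b$, a contradiction.
\end{proof}

\subsection{Uniqueness under the translation and separation conditions}

In each proof below, $F\ne F'$ are two sources that satisfy the hypotheses and share the known quantities. We apply Lemma \ref{first} to
\[
G=F-F'=\sum_{j=1}^J\delta(t-t_j)g_j
\]
to conclude that $\Lambda F\ne\Lambda F'$. From now on $a_j$ denotes the arrival times of $G$. For $g_j\ne0$, put $r_j=\max\{d(x_j,x);\ x\in\supp g_j\}$. Summing \eqref{SS} gives $d(x_k,x_j)\le\rho(t_j-t_k)$ for $j>k$. For such $j$ and any $y$, the triangle inequality yields
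\begin{equation}\label{late}
a_j(y)\ge t_j+d(y,x_j)-r_j\ge t_k+d(y,x_k)+(1-\rho)(t_j-t_k)-r_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmR}]
The $g_j$ are translates of the nonzero profile $f-f'$, so none of them vanishes. Choose $z\in\supp g_1$ with $d(x_1,z)=r_1$. Continue the geodesic from $x_1$ through $z$ until it meets $\p\Omega$ at a point $y$; if $z=x_1$, take any geodesic from $x_1$. This geodesic is minimizing, so
\[
a_1(y)\le t_1+d(y,z)=t_1+d(y,x_1)-r_1<T.
\]
Together with \eqref{late} for $k=1$, this gives
\begin{equation}\label{gap}
a_j(y)-a_1(y)\ge(1-\rho)(t_j-t_1)-(r_j-r_1),\qquad j\ge2.
\end{equation}
Parallel transport preserves length, so by \eqref{R1} every $r_j$ equals the greatest length of a vector in $\supp(f-f')$. Thus $r_j=r_1$, the right-hand side of \eqref{gap} is positive, and Lemma \ref{first} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
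Choose $y$ as in the previous proof, so that $a_1(y)<T$ and \eqref{gap} holds. Let $m$ be the greatest Euclidean norm of a point in $\supp(f-f')$. Minimizing geodesics between points of $\Omega$ stay where $c\le c^+$, so $r_1\ge m/c^+$. By \eqref{compare}, $r_j\le m/c^-$. Hence $r_1\ge(c^-/c^+)r_j$. Since $r_j\le\max(R,R')$ and both sources satisfy \eqref{E2},
\[
r_j-r_1\le(1-c^-/c^+)\,r_j<(1-\rho)(t_2-t_1),\qquad j\ge2.
\]
The right-hand side of \eqref{gap} is again positive, and Lemma \ref{first} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTS}]
We use the points $x_j$ attached to $F$. Since $\supp g_j\subset S_j$, we have $r_j\le R$. Let $k$ be the least index with $g_k\ne0$, and take any $y\in\p\Omega$. Then $a_k(y)\le t_J+\diam\Omega<T$. For $j>k$ with $g_j\ne0$, \eqref{late} and \eqref{TS} give
\[
a_j(y)>t_k+d(y,x_k)+R\ge a_k(y).
\]
All other arrival times are infinite, so Lemma \ref{first} applies.
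\end{proof}

\begin{remark}
The proof of Theorem \ref{thmR} compares each source only with the first. It therefore works with \eqref{SS} weakened to $d(x_1,x_j)<t_j-t_1$ for $j\ge2$, which allows supersonic jumps between later sources. It also needs only $T>t_1+\max_{y\in\p\Omega}d(x_1,y)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{dHOT}
M.~V. de Hoop, L.~Oksanen and J.~Tittelfitz,
Uniqueness for a seismic inverse source problem modeling a subsonic rupture,
arXiv:1511.01270.

\bibitem{dHT}
M.~V. de Hoop and J.~Tittelfitz,
An inverse source problem for a variable speed wave equation with discrete-in-time sources,
\emph{Inverse Problems} 31 (2015), 075007.

\bibitem{EHK}
M.~Eller, P.~Hoskins and L.~Kunyansky,
Microlocally accurate solution of the inverse source problem of thermoacoustic tomography,
arXiv:2004.07364.

\bibitem{FPR}
D.~Finch, S.~K. Patch and Rakesh,
Determining a function from its mean values over a family of spheres,
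\emph{SIAM J. Math. Anal.} 35 (2004), 1213--1240.

\bibitem{H1}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I},
Springer, 1983.

\bibitem{H3}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators III},
Springer, 1985.

\bibitem{HKLZ}
G.~Hu, Y.~Kian, P.~Li and Y.~Zhao,
Inverse moving source problems in electrodynamics,
arXiv:1812.06215.

\bibitem{LHY}
Y.~Liu, G.~Hu and M.~Yamamoto,
Inverse moving source problem for time-fractional evolution equations: Determination of profiles,
arXiv:2002.00194.

\bibitem{QXZ}
D.~Qiu, X.~Xu and Y.~Zhao,
An inverse moving point source problem in inhomogeneous acoustic media: uniqueness, stability and reconstruction,
arXiv:2610.36830.

\bibitem{SU}
P.~Stefanov and G.~Uhlmann,
Thermoacoustic tomography with variable sound speed,
\emph{Inverse Problems} 25 (2009), 075011; arXiv:0902.1973.

\bibitem{T}
D.~Tataru,
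Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem,
\emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\end{thebibliography}

\end{document}
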